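\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Ad}{Ad}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{ex}{Example}[section]

\begin{document}

\title{The exact speed of convergence to the asymptotic cone for $2$-step nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tashiro proved that Cayley graphs of lattices in non-singular $2$-step nilpotent Lie groups converge to their asymptotic cones at speed $O(1/n)$.
We determine the speed for every generating set of every lattice of step $2$.
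Its order is either $1/n$ or $1/\sqrt n$, and a finite system of linear equations decides which.
We also classify these Cayley graphs up to $(1,C)$-quasi-isometry.

For a lattice of arbitrary step, we show that all its periodic graphs are $(1,C)$-quasi-isometric to their asymptotic cones if and only if it has step at most $2$ and is non-singular over $\mathbb Q$.
This condition allows abnormal geodesics in the cone.
\end{abstract}

\section{Introduction}

Let $\Gamma$ be a lattice in a non-trivial simply connected nilpotent Lie group $N$ with Lie algebra $\n$.
A \emph{$\Gamma$-periodic graph} is a connected, locally finite graph $X$ with an action of $\Gamma$ that is free on the vertices and has finitely many orbits.
We regard $X$ as its vertex set with the path metric $d_X$.
Cayley graphs of $\Gamma$ are the basic examples, and every Cayley graph of an infinite group of polynomial growth is $\Gamma$-periodic for some $\Gamma$.
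By Pansu's theorem \cite{pan}, the spaces $(X,\frac1n d_X)$ converge to a subFinsler Carnot group $(N_\infty,d_\infty)$, the asymptotic cone.
Gromov \cite{gro} asked for estimates of
$$D_X(n)=d_{GH}\big(B_{\frac1n d_X}(1),B_{d_\infty}(1)\big).$$
Since $d_X$ takes integer values, $D_X(n)\geq \frac1{4n}$.
This order is attained when $X$ is $(1,C)$-quasi-isometric to its cone for some $C$.

Such a quasi-isometry exists for abelian groups by Burago \cite{bur}, and for Cayley graphs of the Heisenberg group $H_3(\Z)$ by Krat \cite{kra}.
For Cayley graphs in step $2$, Breuillard and Le Donne \cite{bld} proved $D_X(n)=O(n^{-1/2})$.
They also showed that this is sharp for one generating set of $\Z\times H_3(\Z)$, introduced in \cite{bre}.
Gianella \cite{gia} obtained $O(n^{-1/r})$ in step $r$.
Addressing a question of Fujiwara \cite{fuj}, Tashiro \cite{tas} proved that all Cayley graphs of $\Gamma$ are $(1,C)$-quasi-isometric to their cones if $N$ is $2$-step and \emph{non-singular}, that is, $[x,\n]=[\n,\n]$ for all $x\notin[\n,\n]$.
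More recently, bounded distance to the cone was proved for subRiemannian $2$-step groups \cite{lnnr}, and the upper bounds for subFinsler Lie groups were refined in \cite{lnt}.

We remove the hypothesis of non-singularity and find the exact speed.
Let $N$ be $2$-step, and let $\pi$ be the projection of $N$, or of $\n$, onto $V=\n/[\n,\n]$.
For a finite symmetric generating set $S$ of $\Gamma$, put $P=\conv\pi(S)$.
Let $F(v)$ be the smallest face of $P$ containing $v$, where $P$ itself counts as a face.
Let $[F,\n]$ be the span of the brackets $[x,y]$ with $\pi(x)\in F$ and $y\in\n$.

\begin{dfn}\label{dfn:split}
The set $S$ is \emph{split} if $\pi$ has a linear section $\sigma:V\to\n$ such that
$$\log s-\sigma(\pi s)\in[F(\pi s),\n]\qquad\text{for all }s\in S.$$
\end{dfn}

\begin{thm}[For periodic graphs in Theorem \ref{thm:precise}]\label{thm:A}
Let $X$ be the Cayley graph of $(\Gamma,S)$, where $N$ is $2$-step.
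\begin{itemize}
\item[(a)] If $S$ is split, then $X$ is $(1,C)$-quasi-isometric to its asymptotic cone, and $D_X(n)\asymp n^{-1}$.
\item[(b)] Otherwise there is no such quasi-isometry, and $D_X(n)\asymp n^{-1/2}$.
\end{itemize}
\end{thm}

If $N$ is non-singular, then $[F,\n]=[\n,\n]$ for all faces, so every $S$ is split and we recover Tashiro's theorem.
Since the vertices of $P$ are rational, a weaker condition is enough.

\begin{dfn}
$\Gamma$ is \emph{rationally non-singular} if it has step at most $2$ and $[\log g,\n]=[\n,\n]$ for all $g\in\Gamma\setminus[N,N]$.
\end{dfn}

\begin{thm}\label{thm:B}
For $N$ of any step, the following are equivalent.
\begin{itemize}
\item[(a)] $\Gamma$ is rationally non-singular.
\item[(b)] Every $\Gamma$-periodic graph is $(1,C)$-quasi-isometric to its asymptotic cone.
\end{itemize}
If $N$ has step at most $2$, or if $\dim V$ is $2$ or odd, they are also equivalent to:
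\begin{itemize}
\item[(c)] Every Cayley graph of $\Gamma$ is $(1,C)$-quasi-isometric to its asymptotic cone.
\end{itemize}
\end{thm}

For example, let $\mathcal O$ be the ring of integers of a number field.
Non-zero elements of $\mathcal O$ are invertible in $\mathcal O\otimes\R$, so $H_3(\mathcal O)$ is rationally non-singular.
Thus (c) holds for $H_3(\Z[\sqrt2])$ and fails for $H_3(\Z)^2$.
Both are lattices in the singular group $H_3(\R)^2$, which has abnormal geodesics.

Our last theorem compares two graphs with each other.
Burago and Margulis conjectured that asymptotic word metrics have bounded difference, and this was disproved in \cite{bre}.
In step $2$ we obtain a complete invariant.
Let $\widehat K_S\subset\n$ be the convex hull (not its closure) of $\{\log(gsg^{-1})\mid g\in N,\ s\in S\}$.

\begin{thm}[For periodic graphs in Theorem \ref{thm:class}]\label{thm:C}
Let $\Gamma\subset N$ and $\Gamma'\subset N'$ be lattices of step at most $2$ with generating sets $S$ and $S'$.
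Their Cayley graphs are $(1,C)$-quasi-isometric for some $C$ if and only if some Lie algebra isomorphism $\n\to\n'$ maps $\widehat K_S$ onto $\widehat K_{S'}$.
If $\Gamma=\Gamma'$, the two word metrics have bounded difference if and only if $\widehat K_S=\widehat K_{S'}$.
\end{thm}

\begin{rmk}
The upper bounds rest on Stoll's observation \cite{sto} that, in step $2$, words with boundedly many blocks suffice.
They also use conjugation of long subpaths to correct central errors, as in \cite{tas}.
The lower bounds have to exclude all almost isometries, not only the natural ones.
We show that an almost isometry almost preserves $\pi$ (Proposition \ref{prop:rigid}), and then average its vertical displacement.
The decomposition into cycles in Section \ref{sec:cone} follows Bodart \cite{bod}, and his virtually Engel group is the model for Proposition \ref{prop:sheets}.
\end{rmk}

\begin{rmk}
We do not know whether (c) implies (a) in Theorem \ref{thm:B} for all groups of step at least $3$.
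For instance, the Engel group over $\Z[i]$ is left undecided.
\end{rmk}

\section{The asymptotic cone of a periodic graph}

The letters $c,C$ denote positive constants, which may change from line to line.

\subsection{Nilpotent Lie groups and Lie algebras}

We identify $N$ with $\n$ by the exponential map, so that $x^j=jx$ and $yxy^{-1}=\Ad_yx$.
Fix a norm $|\cdot|$ on $\n$ and a decomposition $\n=V_1\oplus\dots\oplus V_r$ such that the subspaces $V_i\oplus\dots\oplus V_r$ form the lower central series.
We identify $V$ with $V_1$.
The projections onto $V_1$ and $V_2$ are $\pi$ and $z$, and $\delta_t$ is multiplication by $t^i$ on $V_i$.

The group law $\delta_{1/n}(\delta_nx\cdot\delta_ny)$ is polynomial in $(x,y,1/n)$.
Its limit as $n\to\infty$ is the law of the Carnot group $N_\infty$, which has the same underlying set as $N$.
From now on $[\cdot,\cdot]$ denotes the bracket of its Lie algebra $\n_\infty$.
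If $r\leq2$, then $N_\infty=N$.
In both $N$ and $N_\infty$, the map $\pi$ is a homomorphism and
\begin{equation}\label{eq:z}
z(xy)=z(x)+z(y)+\tfrac12[\pi x,\pi y].
\end{equation}
The \emph{control} of a path $\gamma$ is its left-trivialized velocity $\gamma^{-1}\dot\gamma$.
If $\gamma$ and $\gamma'$ have controls $u$ and $u'$, then
\begin{equation}\label{eq:conj}
\gamma(\gamma')^{-1}\ \text{ has control }\ \Ad_{\gamma'}(u-u').
\end{equation}

\subsection{Polyhedral subFinsler metrics}

Let $A\subset\n$ be a finite symmetric set such that $\pi(A)$ spans $V$, and let $K=\conv A$.
All polytopes $K,K'$ below are of this form.
A \emph{real word} in $A$ is a product $(t_1a_1)\cdots(t_ka_k)$ with $a_i\in A$ and $t_i\geq0$, and its \emph{time} is $\sum t_i$.
Let $d_K$ be the left invariant subFinsler metric whose norm has unit ball $K$.
Then $d_K(g):=d_K(id,g)$ is the infimum of the times of real words representing $g$ (see \cite{sto,bld}).

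The polytope $P=\pi(K)$ is the unit ball of a norm $\|\cdot\|$ on $V$, and $\|\pi g\|\leq d_K(g)$.
It defines the Carnot metric $d_P$ on $N_\infty$.

\begin{lem}\label{lem:face}
Let $F$ be a proper face of $P$.
Suppose that a horizontal path in $(N_\infty,d_P)$ from $id$ to $y$ has length at most $t+R$, and that $\pi y\in tF$.
Then its control can be written $u=u_F+u'$ with $u_F\in\R_{\geq0}F$ and $\int\|u'\|\leq CR$.
\end{lem}

\begin{proof}
Choose a linear form $\ell$ with $\ell\leq1$ on $P$ and equality exactly on $F$.
Write $u$ as a non-negative combination of vertices of $P$ with total weight $\|u\|$.
Let $u'$ be the contribution of the vertices outside $F$.
Then $\|u'\|\leq C(\|u\|-\ell(u))$, and $\int(\|u\|-\ell(u))\leq R$.
\end{proof}

\begin{thm}[Le Donne--Ottazzi \cite{lo}]\label{thm:LO}
An isometry between connected open subsets of two subFinsler Carnot groups extends to a global isometry, which is a graded isomorphism followed by a left translation.
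\end{thm}

\subsection{The asymptotic cone}\label{sec:cone}

Let $X$ be a $\Gamma$-periodic graph with base vertex $o$ and $m$ orbits of vertices.
Put $\rho(g)=d_X(o,go)$ and $B(R)=\{g\in\Gamma\mid\rho(g)\leq R\}$.
A \emph{lasso} is a pair $(s,l)\in\Gamma\times\{1,\dots,m\}$ such that $d_X(x,sx)\leq l$ for some vertex $x$ with $d_X(o,x)<m$.
There are finitely many lassos, and each satisfies
\begin{equation}\label{eq:lasso}
\rho(s^j)\leq jl+2m\qquad(j\geq0).
\end{equation}
Set
$$A_X=\{s/l\mid (s,l)\text{ is a lasso}\},\qquad K_X=\conv A_X,\qquad P=\pi(K_X).$$
For the Cayley graph of $(\Gamma,S)$ we have $A_X=S\cup\{id\}$.

\begin{lem}\label{lem:loop}
$d_{K_X}\leq\rho$ on $\Gamma$.
\end{lem}

\begin{proof}
Let $x_0,\dots,x_T$ be a path from $o$ to $go$ with $T\geq1$.
There are $i<j\leq\min(m,T)$ and $s\in\Gamma$ with $x_j=sx_i$, and $(s,j-i)$ is a lasso.
The path $x_0,\dots,x_i,s^{-1}x_{j+1},\dots,s^{-1}x_T$ joins $o$ to $s^{-1}go$ and has length $T-(j-i)$.
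By induction, $g$ is a real word in $A_X$ of time $T$.
\end{proof}

By (\ref{eq:lasso}) and Lemma \ref{lem:loop}, $P$ is the closed convex hull of the vectors $\pi(g)/\rho(g)$.
Pansu's theorem therefore takes the following form.

\begin{thm}[\cite{pan}, see also \cite{bre}]\label{thm:pansu}
The asymptotic cone of $X$ is $(N_\infty,d_\infty)$ with $d_\infty=d_P$.
For every $R$, uniformly in $g,h\in B(Rn)$,
$$\tfrac1n\rho(g^{-1}h)-d_\infty(\delta_{1/n}g,\delta_{1/n}h)\to0.$$
\end{thm}

In any step, we call $X$ \emph{split} if there is a linear map $L:V\to V_2$ such that
\begin{equation}\label{eq:split}
z(a)-L(\pi a)\in[F(\pi a),V]\qquad\text{for all }a\in A_X.
\end{equation}
For Cayley graphs in step $2$, this is Definition \ref{dfn:split} with $\sigma(v)=v+Lv$.

\section{Geodesics in $(N,d_K)$}

In this section $N$ has step at most $2$, so $\Ad_yx=x+[y,x]$.
For $K=\conv A$, put $\widehat K=\conv(\Ad_NK)$.
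Sorting convex combinations according to their support gives
\begin{equation}\label{eq:hat}
\widehat K=\bigcup_{\emptyset\neq I\subset A}\big(\conv^\circ I+[I,\n]\big).
\end{equation}
Here $\conv^\circ I$ is the set of convex combinations of $I$ with all coefficients positive, and $[I,\n]=\sum_{a\in I}[a,\n]$.
The following proposition contains all the upper bounds we need.

\begin{prop}\label{prop:upper}
\begin{itemize}
\item[(a)] For every $\Gamma$-periodic graph, $|\rho-d_{K_X}|\leq C$ on $\Gamma$.
\item[(b)] If $K'\subset\widehat K$, then $d_K\leq d_{K'}+C$.
\item[(c)] If $\pi K'=\pi K$, then $d_K\leq d_{K'}+C\sqrt{d_{K'}}$.
\end{itemize}
\end{prop}

For Cayley graphs, (a) is due to Stoll \cite{sto}, and to Bodart \cite{bod} in the virtually nilpotent case.
Part (c) is in \cite{bld}.
We include their short proofs, starting with Stoll's lemma.

\begin{lem}\label{lem:stoll}
Every real word in $A$ has the same value and time as one with at most $|A|(\dim\n+1)$ factors.
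\end{lem}

\begin{proof}
Take a word of the given value and time with the fewest factors.
Its value is $\sum t_ia_i+\frac12\sum_{i<j}t_it_j[a_i,a_j]$.
For a fixed letter $a$, the value and the time are affine functions of the variables $t_i$ with $a_i=a$.
If there were more than $\dim\n+1$ such variables, we could move along a line on which both are constant until one variable vanishes.
This contradicts minimality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
(a) Fix a bounded fundamental domain $\mathcal D\ni id$.
For $x\in N$, define $\bar x\in\Gamma$ by $x\in\bar x\mathcal D$.
Then $\bar\rho(x,y)=\rho(\bar x^{-1}\bar y)$ is a $\Gamma$-invariant pseudometric on $N$.
By Lemmas \ref{lem:loop} and \ref{lem:stoll}, it is enough to show $\bar\rho(x,x\cdot ta)\leq t+C$ for $x\in\mathcal D$, $t\geq0$ and $a=s/l\in A_X$.

Fix $y_1,\dots,y_k\in\Gamma$ such that $\pi\mathcal D\subset\conv\{\pi y_i\}$.
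Write $\pi x=\sum\theta_i\pi y_i$ as a convex combination and put $n_i=\lfloor\theta_it/l\rfloor$.
The conjugates of $s$ commute, so
$$g:=\prod_iy_is^{n_i}y_i^{-1}=t(a+[x,a])+e,$$
where $e$ is bounded and $\pi e\in\R\pi a$.
Hence $x\cdot ta=ge^{-1}x$.
Since $\rho(g)\leq t+C$ by (\ref{eq:lasso}), the estimate follows.

(b) Let $K'=\conv A'$ and $x\in A'$.
Write $x=\sum_{i=1}^k\theta_i\Ad_{y_i}a_i$ as a convex combination with $a_i\in A$.
Put $g_i=y_i(\frac12t\theta_ia_i)y_i^{-1}$.
In the palindrome $g_1\cdots g_kg_k\cdots g_1$ all brackets cancel, so its value is $tx$.
Therefore $d_K(tx)\leq t+4\sum d_K(y_i)$ for all $t\geq0$.
Now apply Lemma \ref{lem:stoll} to $A'$.

(c) In a real word in $A'$ of time $T$, replace each letter by a point of $K$ with the same projection.
The value changes by an element of $V_2$ of norm $O(T)$.
Written as a product of commutators, this element has $d_K$-length $O(\sqrt T)$.
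\end{proof}

\begin{ex}
Let $\Gamma=\Z^2\times H_3(\Z)$.
Let $e_1,e_2$ be a basis of $\Z^2$, let $x,y$ be the standard generators of $H_3(\Z)$, and let $w$ be their commutator.
Take $S_k=\{e_1,e_2,e_1e_2w^k,x,y\}^{\pm1}$.
The generators project to distinct vertices of a polytope that does not depend on $k$.
At the first three vertices $[F,\n]=0$, so $S_k$ is split only for $k=0$.
By Theorem \ref{thm:A}, the speed is $n^{-1}$ for $k=0$ and $n^{-1/2}$ otherwise.
The obstruction here comes from a linear relation among several vertices.
\end{ex}

\section{Almost isometries}

Unless stated otherwise, $N$ now has arbitrary step and $X$ is a $\Gamma$-periodic graph.

\subsection{The horizontal displacement}

\begin{prop}\label{prop:rigid}
Let $d'=d_{K'}$ be a polyhedral metric on $N_\infty$ with $\pi K'=P$.
For $n$ in an infinite set of positive integers, let $\eta_n\geq1$, and let $\phi_n:B(n/2)\to N_\infty$ be maps with $\phi_n(id)=id$ and
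\begin{equation}\label{eq:almost}
|d'(\phi_ng,\phi_nh)-\rho(g^{-1}h)|\leq\eta_n,\qquad
\sup_g|\delta_{1/n}\phi_ng-\delta_{1/n}g|\to0.
\end{equation}
Then there are $c,C>0$ such that $\|\pi\phi_ng-\pi g\|\leq C\eta_n$ for all large $n$ and all $g\in B(cn)$.
\end{prop}

We use a standard fact on bounded generation.

\begin{lem}\label{lem:bg}
Let $s_1,\dots,s_k\in\Gamma$ have projections spanning $V$.
For $R\geq1$, each element of $B(R)$ is a product of at most $C$ powers $s_i^j$ with $|j|\leq CR$, followed by an element of $B(C)$.
\end{lem}

\begin{proof}
The $s_i$ generate a subgroup of finite index, so we may assume that they generate $\Gamma$.
We may also assume that $R$ is an integer.
We argue by induction on the step $r$, for all finitely generated nilpotent groups.
By induction it suffices to treat an element of length $O(R)$ in the last term of the lower central series.
Such an element is a product of boundedly many powers $w^q$, where $w$ is an $r$-fold commutator of the $s_i$ and $q=O(R^r)$.
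Write $q=\sum_{p<r}q_pR^p$ with integers $q_p=O(R)$.
By multilinearity, $w^{q_pR^p}$ is an $r$-fold commutator of powers of the $s_i$ with exponents $O(R)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
Let $F$ be a facet of $P$, and let $\ell$ be the linear form equal to $1$ on $F$.
These forms span $V^*$, so it is enough to bound
$$u(g)=\ell(\pi\phi_ng-\pi g).$$

The vertices of $F$ span $V$, so they generate $\n_\infty$.
Hence there is a sequence $v_1,\dots,v_k$ of them for which the map $E(t)=(t_1v_1)\cdots(t_kv_k)\in N_\infty$ is a submersion at some point.
As $E$ is polynomial, it is a submersion at some $\tau$ with all $\tau_i>0$ and $\sum\tau_i<1/8$.
Choose $b_i\in K'$ with $\pi b_i=v_i$.
The maps $t\mapsto\delta_{1/n}\big((nt_1b_1)\cdots(nt_kb_k)\big)$ converge to $E$ in $C^1$ near $\tau$.
For large $n$, their images of the positive orthant therefore contain a fixed open neighborhood $\Omega$ of $E(\tau)$.
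The time of such a product equals its value under $\ell\pi$, and $\ell\pi\leq d'$ everywhere.
Thus
\begin{equation}\label{eq:flat}
d'(y)=\ell(\pi y)\qquad\text{for }y\in\delta_n\Omega.
\end{equation}

Choose lassos $(s_i,l_i)$ with $\pi s_i=l_iv_i$, and put $w_n=\prod_is_i^{\lfloor n\tau_i/l_i\rfloor}\in\Gamma$.
Then $\delta_{1/n}w_n\to E(\tau)$.
Consider the elements $w=s_i^jw_n$ with $0\leq j\leq c_1n$.
If $c_1$ is small and $n$ is large, they lie in $B(n/4)$, and $\delta_{1/n}w$ stays in a fixed compact subset of $\Omega$.
By (\ref{eq:lasso}), $\rho(w)=\ell(\pi w)+O(1)$.

Suppose $g,gw\in B(n/2)$.
For large $n$, the second condition in (\ref{eq:almost}) gives $\phi_n(g)^{-1}\phi_n(gw)\in\delta_n\Omega$.
The first condition and (\ref{eq:flat}) then give $u(gw)=u(g)+O(\eta_n)$.
Apply this to the pairs $(g,s_i^jw_n)$ and $(gs_i^j,w_n)$, which have the same product.
We obtain
$$u(gs_i^j)=u(g)+O(\eta_n)\qquad\text{if }g,gs_i^j\in B(n/4)\text{ and }|j|\leq c_1n,$$
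where negative $j$ follows by symmetry.
Also $u(id)=0$, and (\ref{eq:almost}) gives $u(gh)=u(g)+O(\eta_n)$ for $h\in B(C)$.
By Lemma \ref{lem:bg}, $u=O(\eta_n)$ on $B(cn)$ if $c$ is small.
\end{proof}

\begin{cor}\label{cor:rigid}
Let $d_{K'}$ be a polyhedral metric on a Carnot group $N'$, where either $K'$ lies in the first layer or $N'$ has step at most $2$.
Suppose that $X$ is $(1,C)$-quasi-isometric to $(N',d_{K'})$.
Then, after identifying $N'$ with $N_\infty$ by a graded isomorphism, $\pi K'=P$ and there is a $(1,C')$-quasi-isometry $\phi:(\Gamma,\rho)\to(N_\infty,d_{K'})$ with $\pi\phi=\pi$.
\end{cor}

\begin{proof}
Take a $(1,C)$-quasi-isometry $\phi:\Gamma\to N'$ with $\phi(id)=id$.
By Theorem \ref{thm:pansu}, Proposition \ref{prop:upper}(c) and the Arzel\`a--Ascoli argument, a subsequence of the maps $\delta_{1/n}g\mapsto\delta_{1/n}\phi g$ converges locally uniformly to a surjective isometry $(N_\infty,d_P)\to(N',d_{\pi K'})$.
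It fixes $id$, so it is a graded isomorphism by Theorem \ref{thm:LO}.
Use it to identify the two groups.
Proposition \ref{prop:rigid}, with constant $\eta_n$, shows that $\pi\phi-\pi$ is bounded on $\Gamma$.
Finally replace $\phi(g)$ by $\phi(g)\cdot(\pi g-\pi\phi g)$.
\end{proof}

\subsection{The vertical displacement}

\begin{prop}\label{prop:lower}
If $X$ is not split, then $D_X(n)\geq cn^{-1/2}$.
\end{prop}

\begin{proof}
We abbreviate a lasso $(s,l)$ to $s$, and put $F_s=F(\pi s/l)$.
The linear system (\ref{eq:split}) has no solution $L$.
By duality there are $\xi_s\in V_2^*$, one for each lasso, with
\begin{equation}\label{eq:dual}
\xi_s([F_s,V])=0,\qquad\sum_s\xi_s\otimes\pi s=0,\qquad\sum_s\xi_s(z(s))=1.
\end{equation}

Put $\eta=\eta_n=1+3nD_X(n)$.
Suppose, for a contradiction, that $\eta=o(\sqrt n)$ along a subsequence.
There are maps of distortion at most $\eta$ from the $n$-ball of $X$ to the $n$-ball of $N_\infty$.
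After rescaling, a further subsequence converges to an isometric self-map of the unit ball of $N_\infty$.
By invariance of domain and Theorem \ref{thm:LO}, it extends to an isometry $\iota$ of $N_\infty$.
Compose our maps with $\delta_n\iota^{-1}\delta_{1/n}$ and with left translations.
This gives maps $\phi_n$ that satisfy the hypotheses of Proposition \ref{prop:rigid} for $d'=d_\infty$.

On $U=B(cn)$, replace $\phi_n(g)$ by $\phi_n(g)\cdot(\pi g-\pi\phi_ng)$.
By Proposition \ref{prop:rigid} the distortion is still $O(\eta)$, and now $\pi\phi_n=\pi$.
Put
$$f(g)=z(\phi_ng)-z(g).$$
By (\ref{eq:almost}) and $\eta=o(n)$, we have $\sup_U|f|=o(n^2)$.

Suppose $\xi_s\neq0$, so that $F_s$ is a proper face.
Let $g,gs^j\in U$ with $j\geq0$, and put $y=\phi_n(g)^{-1}\phi_n(gs^j)$.
Then $\pi y\in jlF_s$, and $d_\infty(y)\leq jl+O(\eta)$ by (\ref{eq:lasso}).
Let $u=u_F+u'$ be the control of a geodesic from $id$ to $y$, decomposed as in Lemma \ref{lem:face}.
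We have $z(y)=\frac12\iint_{t_1<t_2}[u(t_1),u(t_2)]$, and $\xi_s$ kills every term involving $u_F$.
Hence $\xi_s(z(y))=O(\eta^2)$.
By (\ref{eq:z}), this says
\begin{equation}\label{eq:drift}
\xi_s\big(f(gs^j)-f(g)\big)=-j\,\xi_s(z(s))+O(\eta^2).
\end{equation}

Fix a smooth function $\chi\geq0$ with $\chi(id)>0$, supported in $\{d_\infty<c/2\}$.
Put $\chi_n(g)=\chi(\delta_{1/n}g)/Z_n$, where $Z_n$ is chosen so that $\sum_\Gamma\chi_n=1$.
Since $\Gamma$ is doubling, $Z_n\asymp|U|$.
We have $\delta_{1/n}s=\pi s/n+O(n^{-2})$, and the rescaled group laws have bounded coefficients.
Taylor's formula therefore gives
\begin{equation}\label{eq:taylor}
\chi_n(gs^{-1})-\chi_n(g)=Z_n^{-1}\big(n^{-1}\lambda_{n,g}(\pi s)+O(n^{-2})\big),
\end{equation}
where the forms $\lambda_{n,g}\in V^*$ are uniformly bounded and do not depend on $s$.
For large $n$, the following sums involve only values of $f$ on $U$:
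$$\Delta_s=\sum_g\chi_n(g)\,\xi_s\big(f(gs)-f(g)\big)=\sum_g\big(\chi_n(gs^{-1})-\chi_n(g)\big)\,\xi_s(f(g)).$$

We evaluate $\sum_s\Delta_s$ in two ways.
By (\ref{eq:drift}), on each set $g\langle s\rangle\cap U$ the function $\xi_sf$ is affine in the exponent of $s$, with slope $-\xi_s(z(s))$, up to an error $O(\eta^2)$.
Use the first expression of $\Delta_s$ for the affine part and the second for the error.
With (\ref{eq:taylor}), this gives $\Delta_s=-\xi_s(z(s))+O(\eta^2/n)$.
Hence $\sum_s\Delta_s\to-1$.

On the other hand, insert (\ref{eq:taylor}) in the second expression and sum over $s$.
The terms of order $n^{-1}$ cancel, because $\sum_s\xi_s\otimes\pi s=0$.
Hence $\sum_s\Delta_s=O(n^{-2}\sup_U|f|)\to0$, a contradiction.
\end{proof}

When the distortion is bounded, we can average with an invariant mean, which is a classical way to linearize a coarse map.
The difficulty is that $\widehat{K'}$ need not be closed.

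\begin{prop}\label{prop:mean}
Let $N$ have step at most $2$.
Let $\phi:N\to N$ satisfy $\pi\phi=\pi$ and $d_{K'}(\phi g,\phi h)\leq d_K(g,h)+C$.
Then there is a linear map $L:V\to V_2$ such that the automorphism $\Phi(x)=x+L\pi x$ maps $\widehat K$ into $\widehat{K'}$.
If $\phi$ is the identity, then $L=0$.
\end{prop}

\begin{proof}
Let $\mu$ be a right invariant mean on all bounded functions on $N$.
It exists because $N$ is amenable as a discrete group.
Call a set null if its indicator has mean zero, and let ``a.e.'' mean outside a null set.
Finite unions and right translates of null sets are null.

Write $\phi(g)=g+f(g)$ with $f(g)\in V_2$.
Then
$$\phi(g)^{-1}\phi(gh)=h+f(gh)-f(g).$$
This is bounded in $g$, locally uniformly in $h$.
So $h\mapsto\mu_g(f(gh)-f(g))$ is a locally bounded homomorphism $N\to V_2$.
It therefore equals $L\pi$ for a linear map $L$.
Since $\Phi$ commutes with $\Ad$, it is enough to fix $x\in K$ and prove that $y=\Phi x$ lies in $\widehat{K'}$.

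For integers $t\geq0$ put $S_t(g)=\phi(g)^{-1}\phi(g\cdot tx)$.
Then
$$S_{t+t'}(g)=S_t(g)+S_{t'}(g\cdot tx),\qquad\mu(S_t)=ty,\qquad d_{K'}(S_t(g))\leq t+C.$$
Write $K'=\conv A'$ with $0\in A'$.
Represent each $S_t(g)$ by a real word in $A'$ of time exactly $t+C+1$.
Let $\alpha_a(t,g)$ be the time spent on the letter $a$.
Call $I\subset A'$ \emph{sufficient} if there is $M$ such that, for every $t$, $\sum_{a\notin I}\alpha_a(t,\cdot)\leq M$ a.e.
The set $A'$ is sufficient and the empty set is not.
Take a minimal sufficient set $I$, and put $J=[I,\n]$.
Brackets involving a letter of $I$ lie in $J$.
So, with constants independent of $t$,
\begin{equation}\label{eq:modJ}
S_t\equiv\sum_{a\in I}\alpha_aa+O(1)\pmod J,\qquad\sum_{a\in I}\alpha_a=t+O(1)\qquad\text{a.e.}
\end{equation}
Taking means and letting $t\to\infty$, we get $y\in\conv I+J$.
If $y\in\conv^\circ I+J$, we are done by (\ref{eq:hat}).

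Otherwise there is an affine function $\lambda$ on $\n/J$ with $\lambda(y)=0$, which is non-negative and not identically zero on $I$.
Put $Z_t=t\lambda(S_t/t)$ and $Z_0=0$.
These functions satisfy the same additivity relation as $S_t$, and $\mu(Z_t)=0$.
By (\ref{eq:modJ}), there is $M'$ such that for every $t$,
\begin{equation}\label{eq:Z}
Z_t=\sum_{a\in I}\alpha_a\lambda(a)+O(1)\geq-M'\qquad\text{a.e.}
\end{equation}

Fix $t$ and let $G=\{Z_t>M'+1\}$.
For $k\geq1$, let $\nu(g)$ be the number of $j\in\{0,\dots,k-1\}$ with $g\cdot jtx\in G$.
Cut $[0,kt]$ into the corresponding $\nu$ intervals of length $t$ and at most $\nu+1$ gaps.
This gives
$$Z_{kt}\geq\nu(M'+1)-(\nu+1)M'=\nu-M'\qquad\text{a.e.}$$
Taking means, $k\mu(1_G)\leq M'$ for every $k$, so $G$ is null.
Thus $Z_t\leq M'+1$ a.e.\ for every $t$.
By (\ref{eq:Z}), the proper subset $\{a\in I\mid\lambda(a)=0\}$ of $I$ is sufficient, a contradiction.
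\end{proof}

\section{Proof of the main theorems}

\subsection{Step two}

\begin{thm}\label{thm:precise}
Let $X$ be a $\Gamma$-periodic graph, where $N$ has step at most $2$.
If $X$ is split, then it is $(1,C)$-quasi-isometric to its asymptotic cone and $D_X(n)\asymp n^{-1}$.
Otherwise there is no such quasi-isometry and $D_X(n)\asymp n^{-1/2}$.
\end{thm}

\begin{proof}
Let $L$ solve (\ref{eq:split}).
Put $\sigma(v)=v+Lv$, $K=K_X$ and $K'=\sigma P$.
The automorphism $x\mapsto x+L\pi x$ is an isometry from the cone onto $(N,d_{K'})$.

Each vertex $v$ of $P$ equals $\pi a$ for some $a\in A_X$.
By (\ref{eq:split}), $\sigma v\in a+[a,\n]$.
Hence $K'\subset\widehat K$.
Conversely, let $a\in A_X$, and let $I$ be the image under $\sigma$ of the vertex set of $F(\pi a)$.
As $\pi a$ lies in the relative interior of this face, (\ref{eq:split}) gives $a\in\conv^\circ I+[I,\n]$.
Hence $K\subset\widehat{K'}$ by (\ref{eq:hat}).
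Proposition \ref{prop:upper}(a),(b) now shows that $\rho-d_{K'}$ is bounded on $\Gamma$.
Both $X$ and $N$ are path metric spaces in which $\Gamma$ is coarsely dense.
So we get a $(1,C)$-quasi-isometry and $D_X(n)=O(n^{-1})$.
The bound $D_X(n)\geq\frac1{4n}$ always holds.

For any $X$, Proposition \ref{prop:upper}(a),(c) gives $D_X(n)=O(n^{-1/2})$ in the same way.
If $X$ is not split, Proposition \ref{prop:lower} gives the matching lower bound.
That bound excludes a $(1,C)$-quasi-isometry.
\end{proof}

\begin{rmk}
Every lattice of step $2$ has a split generating set.
Take $g_1,\dots,g_b\in\Gamma$ whose projections form a basis of $V$, and add the elements $g_i^{\pm k}$ to any generating set.
For large $k$, the old generators project into the interior of $P$, where (\ref{eq:split}) is vacuous.
The choice $L(\pi g_i)=z(g_i)$ takes care of the new ones.
\end{rmk}

\begin{thm}\label{thm:class}
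Let $X,X'$ be periodic graphs for lattices $\Gamma\subset N$ and $\Gamma'\subset N'$ of step at most $2$.
Put $K=K_X$ and $K'=K_{X'}$.
Then $X$ and $X'$ are $(1,C)$-quasi-isometric for some $C$ if and only if some isomorphism $\n\to\n'$ maps $\widehat K$ onto $\widehat{K'}$.
If $\Gamma=\Gamma'$, then $\rho-\rho'$ is bounded if and only if $\widehat K=\widehat{K'}$.
\end{thm}

\begin{proof}
Both conditions are sufficient by Proposition \ref{prop:upper}(a),(b).
If $\rho-\rho'$ is bounded, then so is $d_K-d_{K'}$.
Proposition \ref{prop:mean}, applied to the identity in both directions, gives $\widehat K=\widehat{K'}$.

Now let $X$ and $X'$ be $(1,C)$-quasi-isometric.
By Proposition \ref{prop:upper}(a) and Corollary \ref{cor:rigid}, we can identify $N'$ with $N$ so that there is a $(1,C)$-quasi-isometry $(N,d_K)\to(N,d_{K'})$ that preserves $\pi$ up to a bounded error.
Its quasi-inverse has the same property, and after bounded corrections both preserve $\pi$.
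Proposition \ref{prop:mean} gives automorphisms $\Phi,\Phi'$ with $\Phi\widehat K\subset\widehat{K'}$ and $\Phi'\widehat{K'}\subset\widehat K$.
The composition $\Psi=\Phi'\Phi$ has the form $x\mapsto x+L\pi x$.

Let $x\in\widehat K$.
All points $\Psi^kx=x+kL\pi x$ with $k\geq0$ lie in $\widehat K$.
So infinitely many of them lie in one piece $\conv^\circ I+[I,\n]$ of (\ref{eq:hat}).
Since $\conv^\circ I$ is bounded, $L\pi x\in[I,\n]$.
Then $\Psi^{-1}x$ lies in the same piece.
Hence $\widehat K=\Phi'\Phi\widehat K\subset\Phi'\widehat{K'}\subset\widehat K$, and so $\Phi'\widehat{K'}=\widehat K$.
\end{proof}

\subsection{Higher step}

Here a form $\xi\in V_3^*$ is extended by zero on the other layers of $\n_\infty$.

\begin{prop}\label{prop:sheets}
If $N$ has step at least $3$, then some $\Gamma$-periodic graph is not $(1,C)$-quasi-isometric to its asymptotic cone for any $C$.
\end{prop}

\begin{proof}
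If $[x,[x,y]]$ vanished on $V$, then $[x,[y,w]]$ would be alternating, and hence zero by the Jacobi identity.
Since $V_3\neq0$, there is a rational plane $H\subset V$ with $[H,[H,H]]\neq0$.
We can therefore choose $\xi\in V_3^*$ and independent $a,b\in H\cap\pi\Gamma$ such that $\xi[a,[a,b]]$ and $\xi[b,[a,b]]$ have opposite signs.
Let $S$ be a finite symmetric generating set, and let $\ell$ be a linear form with $\ell(a)=\ell(b)=1$.
Multiplying $a,b$ by a large integer and rescaling $\ell$, we may assume that $|\ell|<1$ on $\pi S$.
Choose $\alpha,\beta\in\Gamma$ with $\pi\alpha=a$ and $\pi\beta=b$.

Let $X$ have vertex set $\Gamma\times\{1,2\}$ and edges
$$(g,1)\sim(gs,1)\ \ (s\in S\cup\{\alpha\}),\qquad(g,2)\sim(g\beta,2),\qquad(g,1)\sim(g,2).$$
Then $P=\conv(\pi S\cup\{\pm a,\pm b\})$, and $\ell$ exposes the edge joining $a$ and $b$.
Let $v$ be the interior point of this edge with $\xi[v,[a,b]]=0$.
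Put $e=a-b$, so that $[e,v]=[a,b]$ and $\xi[e,[e,v]]\neq0$.

We claim that $t\mapsto tv$ is the only geodesic from $id$ to $v$ in the cone.
Any unit speed geodesic $\gamma$ between these points has length $1$, so its control lies in the edge.
Write the control as $v+\dot y(t)e$, with $y(0)=y(1)=0$.
By (\ref{eq:conj}), the path $\gamma(t)\cdot(-y(t)e)$ from $id$ to $v$ has control
$$v+y[e,v]+\tfrac12y^2[e,[e,v]]+\cdots.$$
This lies in the subalgebra $\R v\oplus\R[a,b]\oplus V_3\oplus\dots\oplus V_r$.
The form $\xi$ vanishes on the derived algebra of this subalgebra, so it is a homomorphism on the corresponding subgroup.
Thus $0=\xi(v)=\frac12\xi[e,[e,v]]\int_0^1y^2$.
So $y=0$, which proves the claim.

Suppose that $X$ is $(1,C)$-quasi-isometric to its cone, and take $\phi$ from Corollary \ref{cor:rigid}.
For large $T$, choose $g\in\Gamma$ with $d_\infty(\phi g,Tv)=O(1)$.
Then $\rho(g)$ and $\ell(\pi g)$ are both $T+O(1)$.
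So all but $O(1)$ steps of a geodesic from $o$ to $go$ are forward $\alpha$- or $\beta$-steps.
Steps of these two kinds lie in different sheets and cannot be consecutive.
The geodesic therefore contains a run of at least $cT$ steps of one kind, say from $(h,i)$ to $(h',i)$.

The broken geodesic in $N_\infty$ through $id,\phi h,\phi h',Tv$ has length $T+O(1)$.
Rescale it by $\delta_{1/T}$ and pass to a limit.
Since $\pi\phi=\pi$, we get a geodesic from $id$ to $v$ whose projection has a non-zero chord parallel to $a$ or $b$.
This contradicts the claim.
\end{proof}

For Cayley graphs we have a different obstruction, which comes from the countability of conjugacy classes in $\Gamma$.

\begin{prop}\label{prop:vertex}
Let $X$ be the Cayley graph of $(\Gamma,S)$, and let $v$ be a vertex of $P$.
Suppose that $\xi\in V_3^*$ vanishes on $[v,V_2]$, and that the quadratic form $q(y)=\xi[y,[y,v]]$ on $V$ is non-negative and not zero.
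Then $X$ is not $(1,C)$-quasi-isometric to its asymptotic cone for any $C$.
\end{prop}

\begin{proof}
Suppose otherwise, and take $\phi$ from Corollary \ref{cor:rigid}.
Let $M\subset N$ and $M'\subset N_\infty$ be the subgroups $\pi^{-1}(\R v)$.
Let $p:M\to W$ and $p':M'\to W'$ be their abelianizations.
The group $\Lambda=\Gamma\cap M$ is a lattice in $M$.
Define
$$Q=\conv\{p(hsh^{-1})\mid h\in\Gamma,\ s\in S,\ \pi s=v\},\qquad
Q'=\conv\{p'(\Ad_hv)\mid h\in N_\infty\}.$$

If an element $g$ of $\Lambda$ or $M'$ has $\pi g=tv$ with $t\geq0$, define its \emph{excess} to be $\rho(g)-t$ or $d_\infty(g)-t$, respectively.
For each $R$ there are compact convex sets $Q_R\subset Q$ and $Q'_R\subset Q'$ such that excess at most $R$ implies
\begin{equation}\label{eq:excess}
p(g)\in tQ_R+O_R(1),\qquad\text{respectively}\qquad p'(g)\in tQ'_R+O_R(1).
\end{equation}
Indeed, a geodesic word for $g\in\Lambda$ has only $O(R)$ letters with $\pi s\neq v$.
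Moving them to the right end conjugates the other letters by elements of $B(CR)$.
For $g\in M'$, decompose the control of a geodesic by Lemma \ref{lem:face}, and apply (\ref{eq:conj}) with the path of control $u'$.
Conversely, for fixed $h$, the elements $(hsh^{-1})^j$ with $\pi s=v$, and the elements $t\Ad_hv$, have excess bounded independently of $j,t\geq0$.

Since $\pi\phi=\pi$, the map $\phi$ restricts to a coarse equivalence $\Lambda\to M'$.
Hence it is a quasi-isometry for the intrinsic word metrics of these two groups.
It induces a bi-Lipschitz homeomorphism $\psi$ between their own asymptotic cones, which are Carnot groups with first layers $W$ and $W'$.
By Pansu's differentiability theorem \cite{pan2}, $\psi$ is differentiable at some point.
Its differential there is a graded isomorphism, and $\psi^{-1}$ has the inverse differential at the image point.
Let $\Theta:W\to W'$ be the first layer of this differential.

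Let $w=p(hsh^{-1})$ be one of the points generating $Q$.
The map $\phi$ changes the excess of a difference $g^{-1}g'$ by a bounded amount.
So (\ref{eq:excess}) gives, for some $R$,
$$p'\phi(ghs^jh^{-1})-p'\phi(g)\in jQ'_R+O(1)\qquad(g\in\Lambda,\ j\geq0).$$
In the limit, the first layer of $\psi(x)^{-1}\psi(x\cdot tw)$ lies in $tQ'_R$ for all $x$ and all $t\geq0$.
Hence $\Theta w\in Q'$.
The same argument for a quasi-inverse gives $\Theta^{-1}Q'\subset Q$.
Thus $Q'=\Theta Q$ is the convex hull of a countable set $\Sigma$.

The $V_3$-component of the derived algebra of $M'$ is $[v,V_2]$.
So for $y\in V$, the form $\xi\circ\Ad_y^{-1}$ descends to a form $\lambda_y$ on $W'$.
It satisfies
$$\lambda_y(p'(\Ad_hv))=\tfrac12q(\pi h-y).$$
Hence $\lambda_y\geq0$ on $Q'$, and it vanishes at $p'(\Ad_yv)$.
It must therefore vanish at a point of $\Sigma$.
If $\lambda_y$ and $\lambda_{y'}$ vanish at a common point of $Q'$, then $q(\pi h-y)=q(\pi h-y')=0$ for some $h$.
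As $q$ is semidefinite, this forces $q(y-y')=0$.
Letting $y$ run through a line through $0$ on which $q$ is not zero, we find uncountably many points of $\Sigma$, a contradiction.
\end{proof}

\begin{rmk}
If $\n$ is free nilpotent of rank at least $2$ and step at least $3$, then every $v\neq0$ admits such a $\xi$.
To see this, map $\n$ onto the Engel algebra $[X_1,X_2]=X_3$, $[X_1,X_3]=X_4$, sending $v$ to $X_2$, and take the coefficient of $X_4$.
So in this case \emph{no} Cayley graph of $\Gamma$ is $(1,C)$-quasi-isometric to its cone.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Assume (a), and let $X$ be a $\Gamma$-periodic graph.
Every face $F$ of $P$ contains a non-zero vector $\pi s/l$ with $s\in\Gamma$, so $[F,V]=V_2$.
Hence $X$ is split, and (b) follows from Theorem \ref{thm:precise}.
Clearly (b) implies (c).

Assume (c), and fix a finite symmetric generating set $S_0$.
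We claim that
\begin{equation}\label{eq:quot}
[\pi g,V]=V_2\qquad\text{for all }g\in\Gamma\text{ with }\pi g\neq0.
\end{equation}
If this fails for $g$, choose $w\in[\Gamma,\Gamma]$ with $z(w)\notin[\pi g,V]$.
Put $S=S_0\cup\{g^k,g^kw\}^{\pm1}$.
For large $k$, the point $k\pi g$ is a vertex of $P$.
Since $z(g^kw)-z(g^k)=z(w)$, condition (\ref{eq:split}) cannot hold for both $g^k$ and $g^kw$.
Proposition \ref{prop:lower} then contradicts (c), and (\ref{eq:quot}) is proved.

In step at most $2$, (\ref{eq:quot}) is (a).
Together with Proposition \ref{prop:sheets}, this shows that (b) implies (a) in every step.

It remains to show that (c) fails when the step is at least $3$ and $\dim V$ is $2$ or odd.
If $\dim V$ is odd, take a non-zero rational $\xi\in V_2^*$.
The skew form $\xi[\cdot,\cdot]$ has a non-zero rational vector in its kernel, which contradicts (\ref{eq:quot}).

If $\dim V=2$, let $w$ be a rational vector spanning $V_2$, and take a non-zero rational $\xi\in V_3^*$.
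The linear form $y\mapsto\xi[y,w]$ is non-zero and rational, so its kernel is spanned by $v=\pi g$ for some $g\in\Gamma$.
Then $q(y)=\xi[y,[y,v]]$ is a product of two non-zero linear forms vanishing at $v$.
After changing the sign of $\xi$ if necessary, $q\geq0$.
For large $k$, the point $kv$ is a vertex of the polytope of $S_0\cup\{g^{\pm k}\}$.
Proposition \ref{prop:vertex} then contradicts (c).
\end{proof}

\begin{thebibliography}{99}

\bibitem{bod} C. Bodart, Intermediate geodesic growth in virtually nilpotent groups, arXiv:2306.10381.

\bibitem{bre} E. Breuillard, Geometry of locally compact groups of polynomial growth and shape of large balls, \textit{Groups Geom. Dyn.} \textbf{8}, 669--732, 2014.

\bibitem{bld} E. Breuillard and E. Le Donne, On the rate of convergence to the asymptotic cone for nilpotent groups and subFinsler geometry, \textit{Proc. Natl. Acad. Sci. USA} \textbf{110}, 2013; arXiv:1204.1613.

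\bibitem{bur} D. Burago, Periodic metrics, \textit{Adv. Soviet Math.} \textbf{9}, 205--210, 1992.

\bibitem{fuj} K. Fujiwara, Can one hear the shape of a group?, in \textit{Geometry and Topology of Manifolds}, 139--146, 2016.

\bibitem{gia} V. Gianella, \textit{On the asymptotics of the growth of nilpotent groups}, doctoral thesis, ETH Z\"urich, 2017.

\bibitem{gro} M. Gromov, Asymptotic invariants of infinite groups, \textit{London Math. Soc. Lecture Note Ser.} \textbf{182}, 1--295, 1993.

\bibitem{kra} S. A. Krat, Asymptotic properties of the Heisenberg group, \textit{J. Math. Sci.} \textbf{110}, 2824--2840, 2002.

\bibitem{lnnr} E. Le Donne, L. Nalon, S. Nicolussi Golo and S.-Y. Ryoo, Asymptotics of Riemannian Lie groups with nilpotency step 2, arXiv:2503.00560.

\bibitem{lnt} E. Le Donne, S. Nicolussi Golo and A. Tettamanti, Quantitative versions of Pansu Asymptotic Theorem and of Mitchell Tangent Theorem, arXiv:2601.21509.

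\bibitem{lo} E. Le Donne and A. Ottazzi, Isometries of Carnot groups and sub-Finsler manifolds, \textit{J. Geom. Anal.} \textbf{26}, 2016; arXiv:1210.5097.

\bibitem{pan} P. Pansu, Croissance des boules et des g\'eod\'esiques ferm\'ees dans les nilvari\'et\'es, \textit{Ergodic Theory Dynam. Systems} \textbf{3}, 415--445, 1983.

\bibitem{pan2} P. Pansu, M\'etriques de Carnot--Carath\'eodory et quasiisom\'etries des espaces sym\'etriques de rang un, \textit{Ann. of Math.} \textbf{129}, 1--60, 1989.

\bibitem{sto} M. Stoll, On the asymptotics of the growth of $2$-step nilpotent groups, \textit{J. London Math. Soc.} \textbf{58}, 38--48, 1998.

\bibitem{tas} K. Tashiro, On the speed of convergence to the asymptotic cone for non-singular nilpotent groups, arXiv:1902.10996.

\end{thebibliography}
\end{document}
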